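# Self-dual and non-self-dual vortices in generalized Abelian Chern-Simons-Higgs models with broken Lorentz covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chern-Simons-Higgs model with kinetic term $\omega_1|D_0\phi|^2-\omega|D_i\phi|^2$. It has a Bogomolnyi structure for arbitrary functions $\omega_1$ and $\omega$, and we determine when the Bogomolnyi equations give all of its axially symmetric topological vortices. They do so whenever $\omega_1/\omega$ is a nonincreasing function of $|\phi|$, which covers every Lorentz-covariant model of the family. The condition is sharp: if the ratio increases anywhere between the core and the vacuum, however slightly, a suitable $\omega$ produces a non-self-dual vortex. For $\omega=1$ and $\omega_1=|\phi|^{2M}$ with $M$ large, we construct on the order of $M/\ln M$ non-self-dual vortices of each nonzero winding number.

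## I. Introduction

A planar Higgs field coupled to a Chern-Simons gauge field supports charged vortices. For a particular sixth-order potential they can be obtained from first-order equations [1,2] of Bogomolnyi type [3]. Every solution of these equations solves the second-order field equations, but the converse is a separate problem. Taubes proved the converse for finite-energy solutions of the critically coupled Maxwell-Higgs model [4], and the nonrelativistic Chern-Simons model was treated in Ref. [5]. For the relativistic Chern-Simons model the question is recorded as unsettled in Ref. [6].

Self-duality is also compatible with field-dependent kinetic terms [7–9]. Casana and Sourrouille [10] broke Lorentz covariance through the replacement

$$|D_\mu\phi|^2\to\omega_1(\rho)|D_0\phi|^2-\omega(\rho)|D_i\phi|^2,\qquad \rho=|\phi|^2 .$$

They found Bogomolnyi equations when $\omega$ is a monomial, and studied the vortices of the family

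$$\omega=(N+1)\rho^N,\qquad \omega_1=\rho^M,\qquad N\ge0,\quad M\ge-1. \tag{1}$$

Compact vortices were obtained later by the same formalism [11]. These works look for self-dual solutions. The general treatment in Ref. [9], for example, imposes a first-order equation for the Higgs profile at the outset. Non-self-dual solitons have recently been studied away from the self-dual coupling [12]. We know of no work that decides whether the generalized self-dual models have topological vortices besides the Bogomolnyi ones.

The purpose of this paper is to answer that question. We work with the self-dual potential and put the vacuum at $\rho=1$. By a *vortex* we mean an axially symmetric, finite-energy, topological solution of the second-order equations with winding number $n\ge1$. Negative $n$ follows by charge conjugation. The answer is governed by the Lorentz-violating ratio

$$c(\rho)=\omega_1/\omega .$$

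**(A)** *If $c$ is nonincreasing on the range of $|\phi|^2$, the vortex is self-dual. In the family (1), every vortex is therefore self-dual when $M\le N$.*

**(B)** *There is an absolute constant $C_0$ with the following property. In the family (1), let $m=(M+1)/(N+1)\ge3$. For every $n\ge1$ and every integer $k$ with $1\le k\le m/(C_0\ln m)$, there is a non-self-dual vortex of winding number $n$ whose Higgs field vanishes on exactly $k$ circles.*

**(C)** *Let $c$ be smooth and positive on $[0,\infty)$, with $c(\rho_1)<c(\rho_2)$ for some $0<\rho_1<\rho_2<1$. For every $n\ge1$ there is a smooth positive $\omega$ such that the model with $\omega_1=c\,\omega$ has a non-self-dual vortex of winding number $n$ with $|\phi|<1$.*

For a smooth positive ratio $c$, statements (A) and (C) give an exact criterion. The first- and second-order equations have the same vortices with $|\phi|\le1$, for every $\omega$, **if and only if** $c$ is nonincreasing on $(0,1)$.

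Some of our tools are classical. Vanishing stress as a test of self-duality goes back to Ref. [13]. Our functions $p$ and $q$ are the analogues of those to which Taubes applied the maximum principle [4]. Shooting with a count of nodes is familiar from scalar field equations [14].

## II. The theoretical framework

We set the charge, the Chern-Simons coupling and the vacuum value equal to one. The Lagrangian is

$$\mathcal L=\tfrac14\epsilon^{\mu\nu\lambda}A_\mu F_{\nu\lambda}+\omega_1|D_0\phi|^2-\omega|D_i\phi|^2-V(\rho),$$

with $D_\mu=\partial_\mu-iA_\mu$. We write

$$\sigma=\rho\,\omega,\qquad h=\rho\,\omega_1=c\,\sigma,\qquad W(\rho)=\int_\rho^1\omega\,d\rho,\qquad W_0=W(0),\qquad \eta=-A_0 .$$

The functions $\omega,\omega_1$ are smooth and positive for $\rho>0$, and $\omega,h$ are continuous at $\rho=0$. This includes all of the family (1).

Static solutions are stationary points of $\int d^2x\,[\omega|D_i\phi|^2+V+\eta B-h\eta^2]$. The Gauss law is $B=2h\eta$, and the energy is

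$$E=\int d^2x\left[\frac{B^2}{4h}+\omega|D_i\phi|^2+V\right]. \tag{2}$$

Let $D_\pm=D_1\pm iD_2$, $j_k={\rm Im}(\phi^*D_k\phi)$ and $\Omega=W_0-W$. Since $\epsilon_{ik}\partial_i(j_k/\rho)=-B$ away from the zeros of $\phi$,

$$\omega|D_i\phi|^2=\omega|D_\pm\phi|^2\pm\Omega B\pm\epsilon_{ik}\partial_i\big(\Omega j_k/\rho\big).$$

From now on we take $V=hW^2$. Up to a boundary term, and with $\Phi$ the magnetic flux,

$$E=\pm W_0\Phi+\int d^2x\left[\omega|D_\pm\phi|^2+\frac{(B\mp2hW)^2}{4h}\right].$$

The self-dual equations are therefore

$$D_\pm\phi=0,\qquad B=\pm2hW. \tag{3}$$

For monomial $\omega$ these are the potential and the equations of Ref. [10], but the monomial restriction is unnecessary. We do not claim this observation as new. Equation (2) is also the energy of a Maxwell-Higgs model with a dielectric function, whose Bogomolnyi structure is known [7,9].

## III. Vortex configurations

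### A. The radial equations

We take

$$\phi=g(r)e^{in\theta},\qquad A_\theta=\frac{n-a(r)}r,\qquad \eta=\eta(r),$$

where $g$ is real and may change sign. Put $G=\int_0^g\sqrt{\omega(y^2)}\,dy$, and let a dot denote the derivative with respect to $t=\ln r$. The field equations become

$$\dot a=-2r^2h\eta,\qquad \dot\eta=-2\sigma a, \tag{4}$$

$$2\ddot G=\partial_G\big[\sigma a^2+r^2h(W^2-\eta^2)\big], \tag{5}$$

and the energy becomes

$$E=2\pi\int\big[\dot G^2+\sigma a^2+r^2h(W^2+\eta^2)\big]dt. \tag{6}$$

A vortex is a solution with $G,a,\eta\in C^1$, finite energy, and

$$g(0)=0,\qquad a(0)=n,\qquad g(\infty)=1 .$$

We require (5) only where $g\ne0$, so that models singular at $\phi=0$ are covered. A zero of $g$ at $r>0$ will be called a *node*.

Introduce

$$p=W-\eta,\qquad q=W+\eta,\qquad P=\dot G^2-\sigma a^2-r^2h\,pq .$$

The function $P$ is $r^2$ times the radial pressure. Its modulus is bounded by the integrand of (6), so $P\in L^1(dt)$ for a vortex. With $s=g\sqrt\omega$ we have $\dot W=-2s\dot G$. Where $g\neq0$, Eqs. (4) and (5) give

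$$\dot P=-2r^2h\,pq, \tag{7}$$

$$\dot p=-2s(\dot G-sa),\qquad \dot q=-2s(\dot G+sa),\qquad \dot p\,\dot q=4\sigma(P+r^2h\,pq), \tag{8}$$

$$\ddot p=-\frac{\sigma_\rho}{2\omega\sigma}\,\dot p^2+r^2(4\sigma h-2\rho h_\rho\,q)\,p. \tag{9}$$

Equation (9) also holds with $p$ and $q$ exchanged. The self-dual equations with the upper sign are equivalent to $p\equiv0$. For either sign they imply $P\equiv0$. We shall also write the definition of $P$ as

$$\dot G^2=P+r^2\sigma\Lambda,\qquad \Lambda=b^2+c\,pq,\qquad b=a/r. \tag{10}$$

These identities have a useful consequence. Suppose that, at some point with $g\ne0$,

$$p\dot p<0,\qquad q\dot q<0,\qquad P\,pq\ge0. \tag{11}$$

While the first two inequalities hold, $|pq|$ grows as $t$ decreases. By (7), $|P|$ then grows strictly and $P$ has the sign of $pq$. By (8), neither $\dot p$ nor $\dot q$ can vanish. Hence *the inequalities (11) persist inward, and $|P|$ keeps growing, as long as no node is met.*

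If $pq<0$, no node can be met, because at a node $P=\dot G^2-r^2h\,pq$ would be nonnegative. In that case $P\notin L^1$. Thus *a vortex never satisfies (11) with $pq<0$.*

### B. The behavior at large distances

Consider any vortex. By (4), $(a\eta)^{\cdot}=-2(\sigma a^2+r^2h\eta^2)\le0$. By (6), $a^2$ and $\eta^2$ are integrable at $t=+\infty$. It follows that $a\eta\ge0$, and then (4) shows that $a^2$ and $\eta^2$ decrease to zero.

If $a\eta$ vanished somewhere, $a$ and $\eta$ would vanish for large $t$. They would then vanish identically, since (4) is linear in them. As $a(0)=n>0$, we conclude that

$$a>0,\qquad\eta>0 .$$

We now know that $p,q\to0$, so the coefficient of $p$ in (9) is positive for large $t$. A critical point of $p$ in that region with $p\ne0$ would be a strict minimum of $p^2$. It would have to be followed by a positive maximum, which is impossible. A critical point with $p=0$ forces $p\equiv0$. So near infinity either $p\equiv0$ or $p\dot p<0$, and the same holds for $q$.

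If $q\equiv0$, then $\dot g=-ag$ and $g\ge1$ everywhere, contradicting $g(0)=0$. If $p\equiv0$, then $\dot g=ag$, there are no nodes, and the vortex is self-dual.

In the remaining case $P$ is monotone and integrable near infinity, so (11) holds there. Section III A then gives $pq>0$. It also shows that there is a node, since otherwise $P\notin L^1$. Let $t_1$ be the outermost node. On $[t_1,\infty)$ we have $\dot G^2\ge P>0$, so $g$ increases from $0$ to $1$ and $p+q=2W>0$.

Therefore, *in every model, a non-self-dual vortex has an outermost node $t_1$, and*

$$P>0,\qquad 0<\eta<W,\qquad \dot G>0\qquad\text{for }t\ge t_1. \tag{12}$$

### C. Models with a nonincreasing ratio

Suppose that a vortex is not self-dual. Since $g\to0$ at the origin, $\dot G$ has a largest zero $t_m<t_1$. On $[t_m,t_1)$ we have $s<0$ and $\dot G\ge0$, so $\dot p>0$ by (8).

We claim that $P>0$ on this interval. Otherwise, let $t_2$ be the largest zero of $P$ in it. Then $\dot P(t_2)\ge0$. By (7) and $q>p$, this gives $p\le0\le q$ at $t_2$. There are three cases.

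- If $q=0$, then $\dot q=0$ by (8). Equation (9) gives $q\equiv0$ near $t_2$, so $P\equiv0$ there, contrary to the choice of $t_2$.
- If $p=0<q$, then $pq>0$ just above $t_2$. By (7), $P<0$ there, again contrary to that choice.
- If $p<0<q$, then $\dot q<0$ by (8). So (11) holds with $pq<0$, which has been excluded.

This proves the claim. Evaluating (10) at $t_m$, we obtain

$$\Lambda(t_m)<0. \tag{13}$$

Now let $c$ be nonincreasing, and write $\rho_m=\rho(t_m)$ and $c_m=c(\rho_m)$. From (4),

$$\frac d{dt}\big(b^2-c_m\eta^2\big)=-2b^2-4(h-c_m\sigma)\,a\eta\le0\qquad\text{wherever }\rho\le\rho_m. \tag{14}$$

If $\rho_m<1$, let $t_+>t_1$ be the point where $\rho=\rho_m$ again. Then (14) and (12) give $\Lambda(t_m)\ge\Lambda(t_+)>0$. If $\rho_m\ge1$, we integrate (14) to infinity and get $\Lambda(t_m)\ge c_mW(\rho_m)^2\ge0$. Both conclusions contradict (13). **This proves (A).**

In the ordinary Chern-Simons-Higgs model, the self-dual equations have exactly one radial topological solution for each $n\geq 1$ [15]. By (A), it is also the only vortex of the second-order equations.

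### D. Shooting from infinity

For the existence results we use models with $\omega$ smooth and positive on $[0,\infty)$ and $\omega_1\in C^2[0,\infty)$. The system (4), (5) is then regular at $g=0$. All nodes are simple, and $P>0$ at each of them.

We follow solutions inward and call them *orbits*. The words "before" and "after" refer to this direction, and nodes are counted from the outside.

Near the vacuum, (9) and its partner read $(\Delta-\mu^2)(p,q)=$ quadratic terms, with $\mu^2=4\sigma(1)h(1)$. The usual contraction argument at infinity gives a unique orbit with

$$(p,q)=(\alpha_1,\alpha_2)K_0(\mu r)+O\big(|\alpha|^2K_0(\mu r)^2\big), \tag{15}$$

and with the corresponding expansion of the derivatives. The orbit depends continuously on $\alpha$. The estimate is uniform where $r\ge1$ and $|\alpha|K_0(\mu r)$ is small.

Consider the triangle $0\le\alpha_1\le\alpha_2\le\alpha_*$. Its orbits have $a,\eta\ge0$. On the side $\alpha_1=0$ we have $p\equiv0$, and on the side $\alpha_1=\alpha_2$ we have $a\equiv\eta\equiv0$.

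For $\alpha_1>0$, (11) holds with $p,q>0$. Then $\dot G\ge\sqrt P$, so the orbit reaches a first node. Let

$$\Psi(\alpha)=(a_1,P_1)$$

be the values of $(a,P)$ at that node. For $\alpha_1=0$, set $\Psi=(a|_{r=0},0)$. Before the first node, $0\le\eta\le W\le W_0$, so $|\dot a|+|\dot P|\le Cr^2$. Together with the simplicity of the node, this makes $\Psi$ continuous on the closed triangle.

The two sides just mentioned are mapped into the two positive half-axes. For the third side, note that before the first node

$$-(W_0a+P)^{\cdot}\ge2r^2hW^2. \tag{16}$$

When $\alpha_2=\alpha_*$, (15) shows that $hW^2$ exceeds a fixed positive constant on a unit interval of radii. This interval recedes to infinity as $\alpha_*\to\infty$, so $W_0a_1+P_1\to\infty$ uniformly on the third side. Consequently, given a closed rectangle $\mathcal R$ in the open quadrant, we can choose $\alpha_*$ so that $\Psi$ has degree $\pm1$ over every point of $\mathcal R$. Put $\mathcal K=\Psi^{-1}(\mathcal R)$.

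**Shooting criterion.** *Let $O_+,O_-$ be disjoint relatively open subsets of $\mathcal K$, each containing the preimage of one of two opposite sides of $\mathcal R$. Suppose that the orbits in $\Sigma=\mathcal K\setminus(O_+\cup O_-)$ exist for all $t$, with $P\ge0$ and $g$ uniformly bounded. Suppose also that they have $a|_{r=0}<\nu$ over one of the other two sides, and $a|_{r=0}>\nu$ over the other. Then $\Sigma$ contains a non-self-dual finite-energy solution with $g(0)=0$ and $a(0)=\nu$.*

To prove this, consider first an orbit in $\Sigma$. Gronwall's inequality for $a+r\eta$ shows that $a$ is bounded, and hence that $\eta=O(|t|)$ as $t\to-\infty$. These bounds are uniform. So $a$ converges uniformly, and its limit $a(0)>0$ is continuous on $\Sigma$.

Since $r^2\Lambda\to a(0)^2$, Eq. (10) gives $\dot G^2\ge P+\frac12a(0)^2\sigma$ for small $r$. Thus $G$ is eventually monotone. As $G$ and $\dot G$ are bounded, $\dot G^2$, $\sigma$ and $P$ are integrable. Hence $g\to0$, $P\to0$ and the energy is finite. Equations (7) and (10) now give $\dot g/g=a(0)+O(r^2t^2)$. So $g\simeq g_0r^{a(0)}$, which is the regular behavior at the origin. The orbit is not self-dual because $P_1>0$.

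It remains to obtain $a(0)=\nu$. On $\mathcal K$ define

$$f_1={\rm dist}(\,\cdot\,,\mathcal K\setminus O_+)-{\rm dist}(\,\cdot\,,\mathcal K\setminus O_-),$$

which vanishes exactly on $\Sigma$. By Tietze's theorem and truncation, extend $a(0)-\nu$ from $\Sigma$ to a continuous function $f_2$ on $\mathcal K$ with the corresponding weak signs over the other two sides. Identify $\mathcal R$ with $[-1,1]^2$ so that these signs match the coordinates.

If $(f_1,f_2)$ had no zero, the linear homotopy from it to $\Psi$ would have no zero on $\Psi^{-1}(\partial\mathcal R)$. Then $(f_1,f_2)$ would have degree $\pm1$, a contradiction. This proves the criterion.

## IV. Some models with non-self-dual vortices

### A. The power-law models

The substitution

$$g|g|^N\to g,\qquad (N+1)a\to a,\qquad \sqrt{N+1}\,r\to r$$

turns the radial equations of the family (1) into those with

$$\omega=1,\qquad W=1-\rho,\qquad h=\rho^m,\qquad a(0)=\nu=(N+1)n\ge1.$$

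Let a prime denote the derivative with respect to the inward time $x=-\nu t$, and put

$$\hat a=\frac a\nu,\qquad R=\frac r\nu,\qquad J=\frac P\nu,\qquad Y=R^2\rho^m,\qquad Z=Y(\eta^2-W^2),\qquad u=\frac{g'}g .$$

The equations become

$$\hat a'=2Y\eta,\qquad \eta'=2\rho\hat a,\qquad J'=-2Z,\qquad R'=-R/\nu, \tag{17}$$

$$g'^2=\hat a^2\rho+\frac J\nu-Z,\qquad u'=-\frac J{\nu\rho}-\frac{(m-1)Z}\rho-2WY. \tag{18}$$

We apply the shooting criterion to the rectangle

$$\tfrac12\le\hat a_1\le1,\qquad J_*\le J_1\le J^*,\qquad J_*=\frac1{16m}.$$

Here $J^*\le1/10$ is a small absolute constant. The constant $C_0$ in (B) is chosen afterwards, and $k\ge1$ forces $m\ge C_0$. In this subsection $C$ denotes absolute constants.

**The outer region.** Before the first node, (16) and (18) give $(\hat a+J)'\ge2YW^2$ and $|g'|\le\sqrt2+\sqrt Y$. Let $Y_0$ be the value of $Y$ at $\rho=7/8$. Integrating over $7/8\le\rho\le15/16$, where $Y\ge Y_0$, we find $Y_0/(\sqrt2+\sqrt{Y_0})\le C$. Thus $Y_0\le C$. Since $R$ decreases, at all later times

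$$Y\le\xi\rho\quad\text{if }\rho\le\tfrac34,\qquad \xi=C(6/7)^m. \tag{19}$$

Let $x_0$ be the first time at which $\rho=3/4$. From then on, as long as $\rho\le3/4$ and $\eta\le\sqrt2$, we have

$$d(\hat a^2)\le\xi\,d(\eta^2),\qquad |dJ|\le C\xi\,d\eta .$$

So $\hat a$ and $J$ stay within $O(\xi)$ of $\hat a_1$ and $J_1$. By (18), $g'$ does not vanish, and

$$\eta'\ge|\rho'|\sqrt{\rho/(\rho+CJ^*)} .$$

In going from $3/4$ to $0$ and back, $\rho$ has total variation $3/2>\sqrt2$. For $J^*$ small, $\eta$ therefore reaches $\sqrt2$ at a time $x_*$ before $\rho$ returns to $3/4$. This happens after the first node, where $\eta\le1$.

We also need a lower bound on $R$. Before the first node $-u\ge\hat a$, so $\hat a(x_0-1)\le\frac12\ln\frac43<0.15$. On the other hand, $\hat a(x_0)\ge\frac12-O(\xi)$ and $\hat a'\le2R^2$. Hence

$$R(x_0)\ge1/C. \tag{20}$$

**The oscillations.** Follow the orbit after $x_*$ for as long as $J\ge0$ and $\rho\le2$. There $\eta^2-W^2\ge\eta^2/2\ge1$. So $Z\ge Y$, the function $J$ decreases strictly, and $\hat a'\le-2J'$. In particular,

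$$\hat a_1<\hat a\le\hat a_1+3J^*. \tag{21}$$

Equation (18) gives

$$\frac{(m-5)Z}\rho\le-u'-\frac J{\nu\rho}\le\frac{(m+3)Z}\rho,\qquad \frac Z\rho\ge\hat a^2-u^2. \tag{22}$$

Thus $u$ decreases on every interval without nodes, and $\rho$ has at most one maximum there. Moreover, $u$ spends at most unit time in $|u|\le1/4$, and elsewhere $\rho\,dx\le2|d\rho|$. It follows that $\int\rho\,dx\le C$ on each such interval.

Up to the $(k+1)$-th node we therefore have $\eta\le Ck\le m$. By (19), in the region $\rho\le3/4$,

$$g'^2\ge\frac\rho8+\frac J\nu, \tag{23}$$

and $J$ changes by only $O(m^2\xi)\ll J_*$ during each passage through that region.

Call a stay in $\rho\ge3/4$ a *bounce*. It lasts a time at most $C$. During a bounce $|u|\le2$, and by (23) we have $|u|\ge1/3$ at entry and exit. For $J^*$ small, the integral of $J/(\nu\rho)$ over a bounce is at most $1/3$. Integrating (22), we find that the loss of $J$ in a completed bounce satisfies

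$$4J_*\le\frac1{2(m+3)}\le2\int Z\,dx\le\frac{16}{m-5}. \tag{24}$$

The upper bound also holds for any part of a bounce.

We next check that $\rho$ stays below $2$. Suppose that $J\ge J_*$ at the first $j$ nodes, with $j\le k$. By (23), the passage through $\rho\le3/4$ around each of them lasts at most $C\ln(\nu m)$. Equations (17) and (20) then give $\ln R\ge-Ck\ln m$ throughout the $j$-th bounce. Reaching $\rho=2$ would require, by (18),

$$2^mR^2=Y\le Z\le C .$$

This is impossible when $k\ln m\le m/C_0$ and $C_0$ is large. So $\rho<2$ up to the next node, as long as $J\ge0$.

**The shooting sets.** Let $O_+$ consist of the orbits that reach a $(k+1)$-th node with $J>0$ throughout, and with $J>J_*$ at the first $k$ nodes. Let $O_-$ consist of the orbits with at least one of the following properties:

- $J<2J_*$ at some time from the first node to the $k$-th node inclusive;
- $J<0$ at some time before the $(k+1)$-th node.

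If the node in question does not exist, it places no upper limit on the time. Both sets are open, because nodes are simple. They are disjoint: an orbit in $O_+$ completes its $k$-th bounce, so (24) gives $J\ge4J_*-O(\xi)$ from the first node to the $k$-th.

Orbits with $J_1=J_*$ lie in $O_-$. Orbits with $J_1=J^*$ lose at most $Ck/m<J^*/2$ up to the $(k+1)$-th node. By (23) and the bound on the duration of a bounce, they reach that node, so they lie in $O_+$.

An orbit in $\Sigma$ has $J\ge2J_*$ from its first node until its $k$-th, and so it reaches the $k$-th node. It has no further node, since it would then belong to $O_+$. Hence it has exactly $k$ nodes, with $J\ge0$ and $\rho<2$ for all time. By (21), its limit $a(0)$ is less than $\nu$ if $\hat a_1=1/2$, and greater than $\nu$ if $\hat a_1=1$. The shooting criterion applies. **This proves (B).**

For $N=0$ these are classical solutions, and for integer $M$ the Lagrangian is polynomial. For $N>0$ the kinetic term degenerates at $\phi=0$. The field $G$ still solves (5) across the nodes, while $\phi$ itself is Hölder continuous there.

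### B. Models with an arbitrary increase of the ratio

Let $c,\rho_1,\rho_2,n$ be as in (C). Rescaling $r$, we may assume that $c(\rho_1)=1$ and $c_2=c(\rho_2)>1$. We concentrate $\omega$ on two narrow intervals, the *wall* $I_1=[\rho_1,\rho_1+\varepsilon]$ and the *mirror* $I_2=[\rho_2,\rho_2+\varepsilon]$. For $0<\varepsilon\ll\delta\ll1$, choose a smooth positive $\omega$ with these properties:

- Outside $I_1\cup I_2$ we have $\omega\le\delta/c$, with equality for $\rho\le(\rho_1+\rho_2)/2$. For $\rho\ge\rho_2+\varepsilon$ we also have $\omega\le\varepsilon$.
- On the wall, $\omega\ge\delta/c$ and $\int_{I_1}\omega\,d\rho=1$.
- On the mirror, $\omega\le2\varepsilon^{-1/2}$. Starting from $\rho_2$, it increases to the value $\varepsilon^{-1/2}$, with $\omega_\rho\ge1/\varepsilon$ on the part of this flank where $\omega\ge1$.

Below, $o(1)$ refers to the limit $\varepsilon\to0$ followed by $\delta\to0$, uniformly on $\mathcal K$. Constants may depend on $c,\rho_1,\rho_2,n$.

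The number $w=W(\rho_1+\varepsilon)$ is comparable to $\delta$, and $W$ ranges over $[w,1+w]$ on the wall. On the mirror $W=O(\sqrt\varepsilon)$. Also, $G|_{g=1}=O(\sqrt\delta)$.

We use the rectangle

$$\frac n4\le P_1\le\frac n3,\qquad \gamma nw^2\le a_1\le3nw^2,$$

where $\gamma>0$ is a small constant. Where $\rho$ is monotone, Eqs. (4), (7) and (10) give the inward increments

$$d\eta=\frac bS|dW|,\qquad da=\frac{rc\eta}S|dW|,\qquad dP=\frac{rc\,pq}S|dW|,\qquad dr=-\frac{|dW|}{2\sigma S}, \tag{25}$$

with $S^2=\Lambda+P/(r^2\sigma)$. Moreover, $d(a^2)=cr^2d(\eta^2)$. So, as long as $\rho\le1$,

$$\eta\le Cb. \tag{26}$$

**The first crossing of the wall.** Before the first node, $S^2\ge c\,pq$, so $dP\le r\sqrt c\,W|dW|$. Also $\dot G\ge\sqrt P$, which implies $P(t_1+L)\le C\delta/L^2$. Taking $L=\delta^{1/4}$, we find

$$P_1\le\big(\tfrac12+o(1)\big)r_1+o(1),$$

where $r_1$ is the radius of the node. Thus $r_1$ is bounded below. By (26), $b$ and $\eta$ are $O(w^2)$ up to the node.

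On the wall this gives $S\le(1+o(1))W+C\sigma^{-1/2}$, and $\int_{I_1}|dW|/\sigma=O(\varepsilon)$. Using $W^2/S\ge2W-S$ in (25), we obtain $P_1\ge(\frac12-o(1))r_1$. Hence

$$r_1=2P_1+o(1). \tag{27}$$

Define $\lambda$ by $b+\eta=2\lambda w^2$ at the first node. By (26) and (27), $\lambda$ lies between two positive constants. It exceeds $2$ when $a_1=3nw^2$. We fix $\gamma$ so that $\lambda<1$ when $a_1=\gamma nw^2$.

**Motion outside the wall and the mirror.** Suppose that $a,\eta$ are bounded and that $P$ exceeds a fixed positive constant. Then $\dot G^2=P+O(\delta)$ outside $I_1\cup I_2$, so each passage there takes a time $O(\sqrt\delta)$. It changes $r$ and $P$ by $o(1)$. It changes the vector $(b,\eta)$ by $o(1)$ times its length.

**Later crossings of the wall.** For fixed $\delta$ and $\varepsilon\to0$, we have $c\to1$ uniformly on the wall, and $1/\sigma\to0$ in $L^1(dW)$. In the limit of (25), $r$ and $\Gamma=b^2-\eta^2$ are constant, and

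$$S^2=W^2+\Gamma,\qquad d\ln(b+\eta)=|dW|/S. \tag{28}$$

Suppose that $\Gamma=o(w^2)$ at entry. Then $S\ge w/2$, so Gronwall's inequality justifies the limit as long as $P\ge0$. In addition, $\int|S^{-1}-W^{-1}|\,|dW|=o(1)$.

The second crossing begins with $\Gamma=O(w^4)$. By (25) and (28), it ends with

$$b,\ \eta=\lambda w\,(1+o(1)),\qquad P=r_1+o(1). \tag{29}$$

**Reflection at the mirror.** The orbit arrives at $I_2$ with

$$\Lambda=-(c_2-1+o(1))\lambda^2w^2<0 .$$

This is where the increase of $c$ is used. While $\Lambda$ and $P$ stay near their entry values, (10) confines the orbit to $\sigma\le C/w^2$, which lies on the rising flank. The rates of change of $a,\eta,P$ are then bounded independently of $\varepsilon$.

The part of the flank with $\omega\le1$ has $\dot G^2\ge P/2$ and is crossed in time $O(\varepsilon)$. On the rest, Eq. (5) reads

$$2\ddot G=r^2\sigma_G\Lambda+r^2\sigma\,\partial_G\Lambda,\qquad |\sigma_G|\ge\frac{w}{C\varepsilon}.$$

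The last term in the equation is bounded for fixed $\delta$. The first points toward $G=0$ and diverges as $\varepsilon\to0$. The orbit is therefore reflected in a time that tends to zero with $\varepsilon$. In so short a time $\Lambda$ and $P$ do stay near their entry values, and (29) still holds when the orbit returns to the wall.

**The third crossing.** It begins with $\Gamma=o(w^2)$. By (25) and (28), as long as $P\ge0$,

$$b,\ \eta=\lambda W(1+o(1)),\qquad P=r_1\Big[1-\tfrac12(\lambda^2-1)W^2\Big]+o(1). \tag{30}$$

If the crossing is completed, it ends with $P=\frac12r_1(3-\lambda^2)+o(1)$.

Let $O_+$ consist of the orbits that reach a second node with $P>0$ throughout. Let $O_-$ consist of those on which $P$ becomes negative before any second node. These sets are open and disjoint. By (30), orbits with $\lambda<1$ lie in $O_+$, and orbits with $\lambda>2$ lie in $O_-$.

**The remaining orbits.** An orbit in $\Sigma$ completes the third crossing with $P=o(1)$, since otherwise it would go on to a second node. Hence $\lambda=\sqrt3+o(1)$.

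From then on, while $\rho\le1$, we have $\eta^2-W^2\ge\eta^2/2$. So $P$ decreases strictly, as it did during the third crossing. There is consequently no second node, and $P\ge0$. Moreover, $da\le-2\,dP$. By (27) and (30),

$$a=2\sqrt3\,P_1+o(1). \tag{31}$$

We must still show that the orbit cannot cross the wall again. Suppose that it returns to $\rho=\rho_1+\varepsilon$. Mark with an asterisk the values at the minimum of $\rho$ between the third crossing and the first such return. There $\rho_*<\rho_1$ and $\dot G=0$, so (26) gives

$$P_*=r_*^2h_*|pq|_*-\sigma_*a_*^2\le C\delta .$$

Afterwards $h\ge h_*$, by the choice of $\omega$, and $|pq|\ge|pq|_*$. Integrating (7), we get

$$0\le P\le r^2h_*|pq|_*-\sigma_*a_*^2 .$$

It follows that $r^2\eta^2\ge a_*^2/c(\rho_*)\ge1/C$.

On the wall we then have $|\dot P|\ge\sigma/C$. We also have $\dot G^2\le P+\sigma a^2\le C\sigma$, so $|\dot W|\le C\sigma$. Since $W$ changes by $1$ across the wall, a crossing would lower $P$ by at least $1/C$. This contradicts $0\le P\le C\delta$.

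All orbits in $\Sigma$ therefore have $\rho<1$ and $P\ge0$ for every $r>0$. By (31), $a(0)<n$ when $P_1=n/4$, and $a(0)>n$ when $P_1=n/3$. The shooting criterion applies with $\nu=n$. **This proves (C).**

## V. Remarks and conclusions

The Bogomolnyi equations (3) exist for every pair $\omega_1,\omega$, but whether they describe all vortices depends on how Lorentz covariance is broken. They do when $\omega_1/\omega$ is nonincreasing. This includes the ordinary Chern-Simons-Higgs model and every example solved numerically in Ref. [10]. Any increase of a smooth positive ratio on $0<|\phi|<1$ destroys the equivalence for some $\omega$. In particular, the equivalence can fail with $|\omega_1/\omega-1|$ uniformly as small as we wish.

The new vortices have the same flux $2\pi n$, and the same electric charge, as the self-dual ones. Their energy is strictly larger, since (6) can be rewritten as

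$$E=2\pi nW_0+2\pi\int\big[(\dot G-sa)^2+r^2hp^2\big]dt .$$

Because (2) is also a Maxwell-Higgs energy, (B) shows as well that Taubes' theorem does not extend to all self-dual models with a dielectric function.

Three questions are not settled here: solutions without axial symmetry when $c$ is nonincreasing, the smallest $m>1$ at which nodal vortices appear in the family (1), and the stability of the nodal vortices.
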